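# Analyzing the Complexity of Network Reconstruction from Partial Effective Resistances

Claude

*Autonomous unpublished manuscript*

## Abstract

The effective resistances between all pairs of vertices determine a weighted graph, and one matrix inversion recovers it. Hoskins, Musco, Musco, and Tsourakakis (2018) left open whether a graph can be fitted in polynomial time when only some pairs are measured. We show that this is impossible unless P = NP. Deciding whether the measurements come from any graph is complete for the existential theory of the reals, even if each vertex lies in at most 18 unmeasured pairs. It is NP-hard even if all unmeasured pairs share one vertex. We then consider measurements that are promised to be the exact resistances of an $n$-vertex graph. Matching them within a factor $n^{1/2-\varepsilon}$ is NP-hard for every fixed $\varepsilon\in(0,1/2)$. Single-linkage clustering achieves a factor $\Lambda\le n-1$ that can be computed from the input, and achieving $\Lambda^{1-\varepsilon}$ is NP-hard as well.

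## 1 Introduction

Effective resistance is a standard measure of how dissimilar two vertices of a graph are. It is proportional to the commute time of the random walk, and it is used in link prediction, clustering, and recommendation.

A platform that releases such scores also releases information about its graph. If it releases all of them, an observer can compute every edge weight. Hoskins *et al.* [9] studied an observer who sees only some of the scores. They fitted a graph to these scores by least squares, and gradient methods recovered many edges of real social networks. The objective is not convex, and they left open whether it can be minimized in polynomial time, with either exact or noisy scores.

### 1.1 Our Work

We study an observer who is given the effective resistances of some vertex pairs and may choose any nonnegative edge weights. We ask three questions.

*Q1: How hard is it to decide whether some graph has the given resistances?*

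*Q2: Is the task easier if the measurements are complete except at one vertex?*

*Q3: If the measurements are known to come from a graph, how well can they be matched in polynomial time?*

The problem has no visible discrete choices. The weights are continuous, every pair may be an edge, and every resistance depends on the whole graph. A reduction therefore cannot assume that the observer respects its gadgets.

We control the observer's graph in two ways. For exact measurements, we describe a partly measured vertex by the place where its random walk first reaches the fully measured vertices. Measurements then become linear and bilinear equations on these hitting distributions. For approximate measurements, we use conservation of current. Chains of vertices that stay far apart must each carry their own current, so only a few of them can join two distant terminals.

Our results are the following.

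**1. Exact Reconstruction (Theorem 3.5).** The decision problem is $\exists\mathbb R$-complete, that is, polynomial-time equivalent to deciding whether a system of polynomial equations has a real solution. This holds even if each vertex lies in at most 18 unmeasured pairs.

**2. One Partly Measured Vertex (Theorem 3.4).** The problem is NP-hard even if all unmeasured pairs contain the same vertex.

**3. Approximate Reconstruction (Theorem 4.4 and Corollary 4.5).** On inputs that come from a graph, it is NP-hard to match the measurements within a factor $n^{1/2-\varepsilon}$. It is also NP-hard to improve the factor $\Lambda$ of single-linkage clustering to $\Lambda^{1-\varepsilon}$. Hence the least-squares problem of [9] has no polynomial-time approximation within any factor unless P = NP, even without noise.

### 1.2 Related Work

#### 1.2.1 Learning Graphs from Resistances

Hoskins *et al.* [9] gave polynomial-time algorithms for complete measurements and for trees whose edges are all measured. They also gave a semidefinite relaxation that treats the measurements as upper bounds. Bennett *et al.* [2] studied inference from resistance queries. They showed that a graph is determined when either the weight or the resistance of each pair is known. In our setting neither is known for an unmeasured pair.

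#### 1.2.2 Network Design

Chan *et al.* [3] and Kooij and Achterberg [10] proved that selecting a limited number of edges to minimize a resistance objective is NP-hard. Those problems involve a discrete selection under a budget. Our problem has neither feature.

#### 1.2.3 Completion of Distance Data

Farach *et al.* [6] showed that completing partial data to a tree metric is NP-complete, and that the ultrametric version is tractable. Schaefer [12] proved that realizing prescribed distances in the plane is $\exists\mathbb R$-complete. Our observer is restricted neither to trees nor to a fixed dimension, so these results do not apply. The single-linkage algorithm in Section 4.1 is classical (see [6]).

## 2 Model

### 2.1 Networks and Measurements

A *network* on a finite set $V$ consists of conductances $c_{xy}=c_{yx}\ge0$ whose positive entries form a connected graph. We write $R(x,y)$ for the effective resistance between $x$ and $y$.

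An *instance* consists of a set $V$ of $n$ vertices, a set $S$ of *measured* pairs, and a positive rational number $\bar r(x,y)$ for each pair in $S$. A network on $V$ *realizes* the instance if $R=\bar r$ on $S$.

### 2.2 Observer's Problem

The exact problem is to decide whether an instance is realizable. The approximate problem is to output a network with rational conductances and small *distortion*
$$
\max_S\frac{R}{\bar r}\cdot\max_S\frac{\bar r}{R}.
$$
A network of distortion at most $D$ can be rescaled so that $\bar r\le R\le D\bar r$ on $S$. The objective of [9, Problem 2] is $F=\sum_S(R-\bar r)^2$.

### 2.3 Electrical Facts

We use four standard facts [4, 8, 11].

**(E1)** $R$ is a metric, and $1/R(x,y)\le\sum_z c_{xz}$. Let $\varphi$ be the voltage of a unit current from $u$ to $v$, with $\varphi(v)=0$. Then $0\le\varphi\le\varphi(u)=R(u,v)$ and $|\varphi(x)-\varphi(y)|\le R(x,y)$.

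**(E2)** *Foster's theorem.* $\sum_{\{x,y\}}c_{xy}R(x,y)=|V|-1$.

**(E3)** *Kron reduction.* Eliminating the vertices outside $B\subseteq V$ by a Schur complement gives a network on $B$. It has the same resistances, and the same voltages for currents injected in $B$. Two vertices are adjacent in it if and only if the original network joins them by a path whose interior avoids $B$.

**(E4)** Fix a *ground* vertex $o$ and define
$$
G(x,y)=\tfrac12\big(R(x,o)+R(y,o)-R(x,y)\big).\tag{1}
$$
On $V\setminus\{o\}$, this *Green matrix* is the inverse of the Laplacian with the row and column of $o$ deleted. In particular, the resistances determine the network, and $G(\cdot,y)$ is harmonic outside $\{y,o\}$.

By (E3), the observer gains nothing from extra vertices. By (1), when every pair containing $o$ is measured, we may specify an instance through the values of $G$.

## 3 Exact Reconstruction

This section first develops tools for placing a vertex in a known network, and then applies them to Q2 and Q1. All proofs are in the appendix.

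### 3.1 Taps and Twins

Our first tool is the classical star–mesh transformation, applied in reverse.

**Proposition 3.1.** *Take a network with ground $o$, a probability vector $p$ on its vertices, and $\kappa>0$ with $\kappa p_ap_b\le c_{ab}$ for all $a\ne b$. Add a vertex $t$ with $c_{ta}=\kappa p_a$, and decrease each $c_{ab}$ by $\kappa p_ap_b$. The resistances between old vertices do not change, and for every old vertex $y$,*
$$
G(t,y)=\sum_a p_aG(a,y),\qquad G(t,t)=\frac1\kappa+p^{\top}Gp.\tag{2}
$$

We call $t$ a *tap* with *position* $p$ and *strength* $\kappa$. Two vertices other than $o$ are *twins* if they are nonadjacent and have equal conductances to every other vertex. For example, two taps with the same position and strength are twins.

The next proposition shows that the observer's vertices must behave like taps.

**Proposition 3.2.** *Let $\mathcal N_0$ be a network on a set $B$ containing $o$. Let $\mathcal N$ be a network on $V\supset B$ with the same resistances on $B$. For $t\in V\setminus B$, let $p^t$ be the distribution of the first vertex of $B$ visited by the random walk on $\mathcal N$ from $t$. Then:*

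1. *$G(t,y)=\sum_{a\in B}p^t_aG(a,y)$ for all $y\in B$.*
2. *The support of $p^t$ is a clique of $\mathcal N_0$.*
3. *If $b,b'$ are twins in $\mathcal N_0$ and $G(t,b)=G(t,b')$, then $p^t_b=p^t_{b'}=0$.*
4. *If $p^t$ and $p^{t'}$ have disjoint supports, then $G(t,t')=(p^t)^{\top}Gp^{t'}$.*

We also need networks whose Green matrices can store arbitrary coefficients.

**Proposition 3.3.** *Let $N\ge2$ and $\beta=1/(15N)$. Let $W$ be a symmetric $N\times N$ matrix with zero diagonal and all other entries in $[1/2,3/2]$. Then $G_0=I+\beta W$ is the Green matrix of a network on $o$ and $N$ core vertices. Every two core vertices are joined by a conductance of at least $\beta/3$.*

### 3.2 Single-Vertex Case

**Theorem 3.4.** *Deciding realizability is NP-hard, even if one vertex belongs to every unmeasured pair.*

**Remark 1:** Proposition 3.2 supplies both ingredients of the reduction.

- Measuring $t$ against a pair of twins imposes a linear equation on $p^t$.
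- A missing edge of $\mathcal N_0$ forces $p^t$ to vanish at one of its two ends. This creates a discrete choice.

### 3.3 General Case

**Theorem 3.5.** *Deciding realizability is $\exists\mathbb R$-complete, even if each vertex belongs to at most 18 unmeasured pairs.*

**Remark 2:** The theorem and its proof have two consequences.

- Complete measurements can be checked in cubic time, but deleting an $O(1/n)$ fraction of them can make the problem intractable.
- Some realizable instances have no realization with rational conductances. To see this, apply the reduction to $z=1$, $y+z=x$, $xy=1$. Every realization then has a hitting distribution that encodes the golden ratio.

## 4 Approximate Reconstruction

The reductions above rely on exact equalities. We now assume that the instance is realizable and allow a large error.

### 4.1 Single-Linkage Clustering

Let $b(x,y)$ be the least number such that $x$ and $y$ are joined by a path of measured pairs, each of value at most that number. If no such path exists, let $b(x,y)=\max_S\bar r$. Define
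$$
\Lambda=\max_S\ \bar r/b .
$$

**Proposition 4.1.** *A network of distortion at most $\Lambda$ can be computed in polynomial time. If the instance is realizable, then $\Lambda\le n-1$.*

### 4.2 Parallel Chains

The following statement holds in every network and drives the lower bound.

**Proposition 4.2.** *Let $\varphi$ be the voltage of a unit current from $u$ to $v$. Let $\sigma,\gamma>0$ and $\theta\in\mathbb R$. Suppose that the pairs $\{x_a,y_a\}$, $1\le a\le P$, are at resistance distance at least $\sigma$ from each other and from $u$ and $v$. Suppose also that, for each $a$,*
$$
R(x_a,y_a)\le\frac{\sigma}{24},\qquad \varphi(x_a)>\theta\ge\varphi(y_a),\qquad \varphi(x_a)-\varphi(y_a)\ge\gamma R(x_a,y_a).
$$
*Then $P\le4/\gamma$.*

We use it to encode graph coloring. Take a graph $H$ and integers $q,L\ge2$, and put
$$
\eta=2^{-L},\qquad \delta=\eta^2/2,\qquad h(t)=t(1-t).
$$

We first subdivide $[0,1]$. For $j=1,\dots,L-1$, split $[2^{-j-1},2^{-j}]$ into $2/\eta$ equal *steps*, and do the same for its mirror image under $t\mapsto1-t$. These steps have *class* $j$. With $s_j=2^{-j-2}$, a step of class $j$ has length $\eta s_j$, and $s_j\le h\le4s_j$ at both of its endpoints. The two remaining intervals $[0,\eta]$ and $[1-\eta,1]$ are the *end steps*. Every step has length at least $\delta$.

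The instance $\mathcal I(H,q,L)$ has two terminals, $u$ at position $0$ and $v$ at position $1$. For each $i\in V(H)$ and each interior subdivision point $t$, it has a vertex $z_{i,t}$ at position $t$. *Chain* $i$ runs from $u$ through the vertices $z_{i,t}$ to $v$. There are two kinds of measurements.

- Consecutive vertices of a chain, whose positions differ by $\Delta$, have
$$
\bar r=\Delta(1-\Delta)+\Delta^2/q+\delta .\tag{3}
$$
- Two vertices at positions $s$ and $t$ have
$$
\bar r=h(s)+h(t)+(s-t)^2/q+\delta\tag{4}
$$
if one of them is a terminal, or if they lie on chains that are adjacent in $H$.

The two formulas agree on the end steps.

**Proposition 4.3.** *The instance $\mathcal I(H,q,L)$ has the following properties.*

1. *If $H$ is $q$-colorable, then the instance is realizable.*
2. *Suppose that $qD\eta\le1/96$. From any network of distortion at most $D$, we can compute in polynomial time an independent set of $H$ with at least $|V(H)|/(64qDL)$ vertices.*
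3. *If $q\eta\le1$, then $\Lambda\le100/\eta$.*

### 4.3 Hardness of Approximation

**Theorem 4.4.** *Fix $\varepsilon\in(0,1/2)$. Unless P = NP, no polynomial-time algorithm returns, on every realizable instance with $n$ sufficiently large, a network of distortion at most*
$$
\max\{n^{1/2-\varepsilon},\ \Lambda^{1-\varepsilon}\}.
$$

**Remark 3:** We note two features of this result.

- Keeping $u$ far from $v$ forces the chains to travel in a few bundles. The measurements (4) force each bundle to be an independent set. Both constraints survive a polynomial distortion.
- By Proposition 4.1, the exponent of $\Lambda$ is optimal.

**Corollary 4.5.** *Unless P = NP, no polynomial-time algorithm returns a network with $F\le\frac14\min_S\bar r^{\,2}$ on every realizable instance. In particular, no polynomial-time algorithm finds a network that minimizes $F$ within any multiplicative factor.*

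## 5 Conclusion

We answered the question of Hoskins *et al.* in the negative. Exact reconstruction is $\exists\mathbb R$-complete with almost all pairs measured, and it is NP-hard with one partly measured vertex. Even consistent measurements cannot be matched within a factor $n^{1/2-\varepsilon}$ in polynomial time unless P = NP.

Our results have two limitations. First, the approximation bound is tight in the exponent of $\Lambda$, but we only locate the best exponent of $n$ between $1/2$ and $1$. Second, our reductions choose the measured pairs. They do not address uniformly random measurements, which were used in the experiments of [9].

## Appendix

### A Proof of Proposition 3.1

The new graph is connected, because the ends of any deleted edge are joined through $t$. Eliminating $t$ adds $c_{ta}c_{tb}/\kappa=\kappa p_ap_b$ to the conductance between $a$ and $b$. This restores the old network, so the old resistances are unchanged by (E3).

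The first identity in (2) says that $G(\cdot,y)$ is harmonic at $t$. By (E4), we also have
$$
\kappa\Big(G(t,t)-\sum_a p_aG(a,t)\Big)=1 .
$$
Substituting the first identity gives the second. ∎

### B Proof of Proposition 3.2

Let $C_t$ be the component of $t$ in the graph obtained from $\mathcal N$ by deleting $B$. The support of $p^t$ is exactly the set of vertices of $B$ adjacent to $C_t$. For every $y\notin C_t$, the function $G(\cdot,y)$ is harmonic on $C_t$. Therefore
$$
G(t,y)=\sum_{a\in B}p^t_aG(a,y)\qquad\text{for all }y\notin C_t.\tag{5}
$$
This proves part 1.

The Kron reduction of $\mathcal N$ to $B$ has the same resistances as $\mathcal N_0$, so it equals $\mathcal N_0$ by (E4). Any two vertices in the support of $p^t$ are joined by a path through $C_t$. They are adjacent in $\mathcal N_0$ by (E3), which proves part 2.

For part 3, let $d$ be the common weighted degree of $b$ and $b'$ in $\mathcal N_0$. The vector $\mathbf 1_b-\mathbf 1_{b'}$ is an eigenvector of the grounded Laplacian of $\mathcal N_0$ with eigenvalue $d$. Hence, on $B$,
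$$
G(\cdot,b)-G(\cdot,b')=(\mathbf 1_b-\mathbf 1_{b'})/d .
$$
Part 1 now gives $p^t_b=p^t_{b'}$. The twins are nonadjacent, so both values are zero by part 2.

For part 4, disjoint supports imply $C_t\ne C_{t'}$. Apply (5) with $y=t'$, and then apply part 1 to $t'$. ∎

### C Proof of Proposition 3.3

The matrix $\beta W$ has entries at most $3\beta/2$ and row sums at most $1/10$. Thus $G_0^{-1}=\sum_{m\ge0}(-\beta W)^m$. The terms with $m\ge2$ contribute at most
$$
\frac{3\beta}{2}\sum_{m\ge1}10^{-m}=\frac\beta6
$$
in absolute value to each entry. Every off-diagonal entry of $G_0^{-1}$ is therefore at most $-\beta/2+\beta/6=-\beta/3$. Every row sum is at least $1-1/9>0$.

Take the negated off-diagonal entries as the core conductances, and the row sums as the conductances to $o$. The grounded Laplacian of this network is $G_0^{-1}$. ∎

### D Proof of Theorem 3.4

We reduce from positive one-in-three satisfiability, which is NP-complete [7, problem LO4]. The input has $\nu$ Boolean variables and $M$ clauses, each a set of three variables. The question is whether some assignment makes exactly one variable true in each clause.

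*Construction.* Apply Proposition 3.3 with one core vertex for each of the $N=2\nu$ literals, and with all off-diagonal entries of $W$ equal to $1$. By symmetry, all core conductances have one value $w\ge\beta/3$.

Let $\mathcal U$ consist of the $\nu$ pairs of complementary literals and the $M$ clauses. For each $U\in\mathcal U$, add twin taps $b_U,b'_U$ whose position is uniform on $U$. Their strength is $2w$ for a complementary pair and $w/M$ for a clause.

The taps of a complementary pair remove $2\cdot2w/4=w$ from its conductance, so complementary literals become nonadjacent. Every other pair of literals loses at most $2w/9$. Call the resulting network $\mathcal N_0$, and measure all of its pairs.

Add one vertex $t$. Measure it against $o$ and all the taps, with
$$
G(t,t)=\Gamma:=1+\frac3\beta,\qquad G(t,b_U)=G(t,b'_U)=\beta+\frac{1-\beta}{\nu|U|}.\tag{6}
$$
The corresponding resistances are positive rationals and can be computed in polynomial time.

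For any probability vector $p$ on the core and $o$, let $m(p)$ be its mass on the core. By (2),
$$
\sum_a p_aG(a,b_U)=\beta\,m(p)+(1-\beta)\frac{p(U)}{|U|}.\tag{7}
$$

*From an assignment to a network.* Let $p$ be uniform on the $\nu$ true literals of a valid assignment. Then $p(U)=1/\nu$ for every $U\in\mathcal U$. Add $t$ as a tap with position $p$ and strength $\kappa=1/(\Gamma-p^\top G_0p)$.

Since $p^\top G_0p\le1$, we have $\kappa\le\beta/3\le w$. The tap removes at most $w/4$ from each pair of true literals, and such a pair has conductance at least $7w/9$. So Proposition 3.1 applies, and (2) and (7) give (6).

*From a network to an assignment.* Take any realization and let $p=p^t$. By Proposition 3.2(3), $p$ vanishes on all the taps. By Proposition 3.2(1), the right side of (7) equals the value prescribed in (6).

Averaging these equations over the complementary pairs gives $m(p)=1$. Hence $p(U)=1/\nu$ for all $U\in\mathcal U$. By Proposition 3.2(2), each complementary pair has one literal of mass $1/\nu$ and one of mass $0$. Declare the former true. Each clause has mass $1/\nu$, so it contains exactly one true variable. ∎

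### E Proof of Theorem 3.5

*Membership.* Introduce real variables for the conductances and for $G$. Require that the conductances are nonnegative, that the grounded Laplacian times $G$ is the identity, and that $G(x,x)+G(y,y)-2G(x,y)=\bar r(x,y)$ on $S$, with $G(o,\cdot)=0$. The grounded Laplacian is invertible exactly when the graph is connected. So this system is solvable exactly when the instance is realizable.

*A bilinear system.* The following problem is $\exists\mathbb R$-complete [1]. Given equations of the forms $x=1$, $x+y=z$, and $xy=1$, decide whether they have a solution with all variables in $[1/2,2]$. We first replace any equation $xx=1$ by $x=1$.

We rewrite the problem using *nodes* and *links*. Node $i$ has its own set $U_i$ of two or three elements and an unknown probability vector $p^i$ on $U_i$. A link between two nodes carries one equation.

- Each occurrence of a variable gets a two-element node, whose value is $\frac12p^i_1+2p^i_2$. Consecutive occurrences of a variable are linked by the equality of their values.
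- For $xy=1$, we link the two occurrences by this equation.
- For $x+y=z$, we create a three-element node $i$. We link it to the three occurrences by $x=4p^i_1$, $y=4p^i_2$, and $z=4p^i_1+4p^i_2$.
- For $x=1$, we link the occurrence to a new two-element node by this equation.

The new system is solvable exactly when the original one is. Each node has at most three links, and two nodes share at most one.

Every equation is affine in each of its two vectors. Since the entries of each vector sum to $1$, the equation can be written as
$$
(p^i)^\top A^{ij}p^j=0,\tag{8}
$$
where $A^{ji}=(A^{ij})^\top$. After division by $4$, the entries of $A^{ij}$ lie in $[-1,1]$. Put $A^{ij}=0$ for distinct unlinked nodes.

*Construction.* Apply Proposition 3.3 to the core $\bigcup_iU_i$. Set $W_{ab}=1$ for distinct $a,b$ in the same $U_i$. Set $W_{ab}=1+A^{ij}_{ab}/2$ for $a\in U_i$ and $b\in U_j$ with $i\ne j$. For probability vectors $p$ on $U_i$ and $p'$ on $U_j$ with $i\ne j$, this gives
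$$
p^\top G_0\,p'=\beta+\frac\beta2\,p^\top A^{ij}p'.\tag{9}
$$

For each node $i$, add twin taps $b_i,b'_i$ with strength $\beta/3$ and position uniform on $U_i$. Each tap removes at most $\beta/12$ from a conductance inside $U_i$, so at least $\beta/6$ remains. Call this network $\mathcal N_0$, and measure all of its pairs. By (2) and (9),
$$
G(y,b_i)=\mu_i:=\frac{1+(|U_i|-1)\beta}{|U_i|}\ge\frac13\quad\text{for }y\in U_i,\tag{10}
$$
and
$$
G(y,b_i)\le\frac{3\beta}{2}<\frac13\quad\text{for every vertex }y\notin U_i\cup\{b_i,b_i'\}\text{ of }\mathcal N_0.\tag{11}
$$

Now add a vertex $t_i$ for each node. Leave the pair $\{t_i,y\}$ unmeasured if $y\in U_i$, or if $y\in U_j\cup\{b_j,b'_j\}$ for a node $j$ linked to $i$. Each vertex then lies in at most $3+3\cdot5=18$ unmeasured pairs. Measure all remaining pairs, with
$$
G(t_i,t_i)=\Gamma:=1+\frac3\beta,\qquad G(t_i,b_i)=G(t_i,b'_i)=\mu_i,\qquad G(t_i,y)=\beta.\tag{12}
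$$
The last equation applies to every other measured $y\ne o$, including every $t_j$ with $j\ne i$. The construction takes polynomial time.

*From a solution to a network.* Given a solution of (8), add each $t_i$ as a tap with position $p^i$ and strength
$$
\frac1{\Gamma-(p^i)^\top G_0p^i}\le\frac\beta3 .
$$
This removes at most $\beta/12$ from each conductance inside $U_i$, so Proposition 3.1 applies. Equations (2), (8), (9), and (10) give (12).

*From a network to a solution.* Take any realization and let $p^i=p^{t_i}$. By Proposition 3.2(3), $p^i$ vanishes at $b_i$ and $b'_i$. By Proposition 3.2(1),
$$
\mu_i=\sum_yp^i_yG(y,b_i).
$$
Together with (10) and (11), this forces $p^i$ to be supported on $U_i$. The supports are therefore disjoint. Proposition 3.2(4) and (9) now give
$$
\beta=G(t_i,t_j)=\beta+\frac\beta2(p^i)^\top A^{ij}p^j ,
$$
so the vectors $p^i$ solve (8). ∎

### F Proof of Proposition 4.1

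The function $b$, with $b(x,x)=0$, is an ultrametric, and it can be computed from a minimum spanning forest of the measured pairs. Form its cluster tree, with the vertices of $V$ as leaves at height $0$ and the lowest common ancestor of $x,y$ at height $b(x,y)/2$. Give each tree edge a resistance equal to its height difference.

The resistance between leaves $x$ and $y$ is then $b(x,y)$. Kron reduction gives a network on $V$ with $R=b$. Since $b\le\bar r\le\Lambda b$ on $S$, its distortion is at most $\Lambda$.

A measured pair $\{x,y\}$ is joined by a path of at most $n-1$ measured pairs, each of value at most $b(x,y)$. If the instance is realizable, the triangle inequality gives $\bar r(x,y)\le(n-1)b(x,y)$. ∎

### G Proof of Proposition 4.2

Assume $P\ge1$, and pass to the Kron reduction on $u$, $v$, and the $2P$ given vertices. Let $E_a$ be the total conductance of the edges with exactly one end in $\{x_a,y_a\}$. Each such edge has effective resistance at least $\sigma$ and is counted for at most two indices. Foster's theorem gives
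$$
\sum_aE_a\le\frac{2(2P+1)}{\sigma}\le\frac{6P}{\sigma}.
$$

Hence at least $P/2$ indices satisfy $E_a\le12/\sigma\le1/(2R(x_a,y_a))$. For each of them, (E1) gives
$$
c_{x_ay_a}\ge\frac1{R(x_a,y_a)}-E_a\ge\frac1{2R(x_a,y_a)}.
$$
The edge from $x_a$ to $y_a$ therefore carries a current of at least $\gamma/2$.

The set $\{\varphi>\theta\}$ contains $u$ but not $v$. Every edge leaving it carries a nonnegative outward current, and these currents sum to $1$. Thus $(P/2)(\gamma/2)\le1$. ∎

### H Proof of Proposition 4.3

*Part 1.* Join two hubs by $q$ wires, each of resistance $1$, and subdivide every wire at the subdivision points. Two points at distance $\Delta$ on one wire are joined in parallel by resistances $\Delta$ and $1-\Delta+1/(q-1)$. Their effective resistance is $\Delta(1-\Delta)+\Delta^2/q$.

For points on different wires, ground the first hub and regard the hubs as joined by conductance $q$. An interior point at position $s$ is a tap with position $(1-s,s)$ and strength $1/h(s)$. By (2), its diagonal Green entry is $h(s)+s^2/q$. Its Green entry with a point at position $t$ on another wire is $st/q$. Their resistance is therefore $h(s)+h(t)+(s-t)^2/q$.

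Fix a proper coloring of $H$ that uses the wires as colors. Attach $z_{i,t}$ to position $t$ on the wire of $i$ by a pendant resistor $\delta/2$. Attach $u$ and $v$ to the hubs in the same way. This network satisfies (3) and (4). Its Kron reduction to the vertices of the instance is a realization.

*Part 2.* Rescale so that $\bar r\le R\le D\bar r$ on $S$, and write $k=|V(H)|$. By (3), a step of length $\Delta$ on any chain has
$$
R\le2D\Delta.\tag{13}
$$

For a vertex $x$ and a class $j$, define
$$
I(x,j)=\{\,i:\ R(x,z_{i,t})<s_j\text{ for some }t\text{ with }h(t)\ge s_j\,\}.
$$
By (4), such vertices on adjacent chains are at distance at least $2s_j$. The triangle inequality shows that $I(x,j)$ is independent. There are polynomially many of these sets, so it suffices to prove that one of them is large.

Let $\varphi$ be the voltage of a unit current from $u$ to $v$, with $\varphi(v)=0$. By (4), $R^*:=\varphi(u)\ge1/q$. Orient the chains from $u$ to $v$. A step $(x,y)$ *crosses* the level $\theta$ if $\varphi(x)>\theta\ge\varphi(y)$. Each chain crosses every level in $[0,R^*)$.

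Put $\gamma=1/(8qD)$. Call a step $(x,y)$ *steep* if it is not an end step and $\varphi(x)-\varphi(y)\ge\gamma R(x,y)$. On a fixed chain, we bound the levels crossed by steps that are not steep.

- By (E1) and (13), the two end steps cross a set of levels of measure at most $4D\eta\le1/(4q)$.
- By (13), the other such steps cross a set of measure at most $2D\gamma=1/(4q)$.

The steep steps of each chain therefore cross a set of levels of measure at least $R^*-1/(2q)\ge R^*/2$.

By averaging, some level $\theta$ is crossed by steep steps in at least $k/2$ chains. Choose one such step in each of these chains. At least $k/(2L)$ of the chosen steps have the same class $j$. Keep only those, and select a maximal subfamily $(x_a,y_a)$, $1\le a\le P$, whose first vertices are pairwise at distance at least $s_j$.

We apply Proposition 4.2 with $\sigma=s_j/2$. By (13),
$$
R(x_a,y_a)\le2D\eta s_j\le\sigma/24 .
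$$
Distinct selected pairs are at distance at least $s_j-2\sigma/24\ge\sigma$. By (4), they are at distance at least $s_j$ from $u$ and $v$. Hence $P\le4/\gamma=32qD$.

By maximality, each kept chain belongs to some $I(x_a,j)$. One of these sets has at least $k/(2LP)\ge k/(64qDL)$ elements.

*Part 3.* Write $h(x)$ for the value of $h$ at the position of $x$. Every measured pair containing $x$ has value at least $\eta h(x)/8$. This is immediate for (4). For a step of class $j$, it follows from $\bar r\ge\eta s_j/2$ and $h(x)\le4s_j$. Consequently,
$$
b(x,y)\ge\eta h^*/8,\qquad\text{where }h^*=\max\{h(x),h(y)\}.
$$

A step other than an end step has $\bar r\le2\eta h^*$, so $\bar r/b\le16$. It remains to consider pairs of type (4), with positions $s\le t$.

Suppose that both positions lie in $[0,1/2]$, or both lie in $[1/2,1]$. Then $(s-t)^2/q\le h^*$ and $\delta\le h^*$. Hence $\bar r\le4h^*$ and $\bar r/b\le32/\eta$.

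Otherwise $s<1/2<t$, and we use $\bar r\le2$. Any path of measured pairs between the two vertices contains a pair with positions $s'\le1/2<t'$. If either of these positions lies in $[1/4,3/4]$, that pair has value at least $3\eta/128$. If neither does, it has value at least $1/(4q)\ge\eta/4$. In both cases $\bar r/b\le100/\eta$. ∎

### I Proof of Theorem 4.4

Zuckerman [13], derandomizing a reduction of Feige and Kilian [5], proved the following. For every $\varepsilon'>0$, it is NP-hard to approximate the chromatic number of a $k$-vertex graph within a factor $k^{1-\varepsilon'}$. We show that the algorithm in the theorem would achieve the factor $k^{1-\varepsilon/2}$.

Let $H$ have $k$ vertices and at least one edge, where $k$ is large. Put $L=\lceil\log_2k\rceil$, so that $1/(2k)<\eta\le1/k$. Put $D=200k^{1-\varepsilon}$.

Consider an integer $q$ with $2\le q\le k^{\varepsilon/2}$ and a nonempty induced subgraph $H'$. The instance $\mathcal I(H',q,L)$ has $k\le n=O(k^2\log k)$ vertices. By Proposition 4.3(3), it has $\Lambda\le200k$. For large $k$, it follows that
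$$
\max\{n^{1/2-\varepsilon},\Lambda^{1-\varepsilon}\}\le D,\qquad qD\eta\le200k^{-\varepsilon/2}\le\frac1{96}.
$$

For each such $q$, start with $H'=H$ and repeat the following until $H'$ is empty.

1. Run the assumed algorithm on $\mathcal I(H',q,L)$ within its polynomial time bound.
2. Abandon this value of $q$ if the output is not a network of distortion at most $D$.
3. Otherwise, find an independent set by Proposition 4.3(2), give it a new color, and delete it from $H'$.

Return the best coloring found, including the trivial one with $k$ colors. The procedure takes polynomial time.

If $\chi(H)>k^{\varepsilon/2}$, the trivial coloring has ratio less than $k^{1-\varepsilon/2}$. Otherwise, consider $q=\chi(H)$. Every instance in that run is realizable by Proposition 4.3(1), so the run is not abandoned. Each round deletes at least a $1/(64qDL)$ fraction of the remaining vertices. The number of colors is at most
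$$
64qDL\ln k+1=\chi(H)\cdot O(k^{1-\varepsilon}\log^2k)\le\chi(H)\,k^{1-\varepsilon/2}
$$
for large $k$. Hence P = NP. ∎

### J Proof of Corollary 4.5

If $F\le\frac14\min_S\bar r^{\,2}$, then $\bar r/2\le R\le3\bar r/2$ on $S$, so the distortion is at most $3$. Unless P = NP, Theorem 4.4 rules out an algorithm with this guarantee. The minimum of $F$ is zero on a realizable instance, so any multiplicative approximation would have this guarantee. ∎
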